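# Scattering by an oscillating barrier: a uniform semiclassical formula and the threshold for transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every Floquet amplitude for scattering by an amplitude-modulated barrier as one integral over real classical trajectories. We prove that the scattered wavefunction is given with error $O(h\ln^2h)$, where $h$ is the scaled Planck constant. The bound is uniform through all caustics and through the regime of mixed reflection and transmission, where trajectories can stay on the barrier top indefinitely. We also derive the transmission probability at the classical threshold. It consists of an Airy profile of height $h^{1/3}$ and a ripple of height $h^{2/3}$ produced by the barrier-top orbit.

## I. Introduction

An oscillating barrier exchanges energy with a passing particle in quanta of the driving frequency. It is a standard model for tunneling times [1] and the basic element of ballistic atom pumps [2]. Byrd *et al.* [3] explained the heights of the resulting Floquet peaks by interference among classical paths, with Airy functions joined on by hand at each momentum turning point. Their evidence was numerical. The agreement deteriorated for mixed reflection and transmission, where the turning points crowd together.

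Caustics can be avoided by superposing frozen Gaussians, following Herman and Kluk [4], and this idea has been applied formally to scattering amplitudes [5]. The general error bounds, however, stop at a fraction of the Ehrenfest time [6,7]. Scattering amplitudes have been justified away from trapping [8], at a static barrier top [9], and, for scattering eigenfunctions, when the incident wave crosses the stable manifolds transversally [10]. Recent work follows coherent states near hyperbolic sets up to the Ehrenfest time [11]. These results do not cover the mixed regime of a driven barrier. There the delays are unbounded, and at threshold the incident wave is tangent to the stable manifold.

Formal treatments of unstable barrier-top orbits use complex trajectories [12] or normal forms [13,14]. In particular, Creagh [13] obtained a uniform transmission operator, which is summed over final states and so does not give the peaks.

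This paper has two main results. (i) A single Herman–Kluk integral in time and energy gives all Floquet amplitudes, with a proved error bound that is uniform in the incident energy. (ii) The onset of transmission follows an explicit two-term law, also with a proved error bound. The long-time estimates use an idea from Ref. [15]: WKB waves remain accurate along an unstable manifold.

Sec. II defines the model, and Sec. III sets up the quantum and classical problems. Sec. IV gives the uniform formula. Sec. V treats the different regimes, including the threshold, and Sec. VI concludes. Appendices A and B prove result (i), and Appendix C proves result (ii).

## II. Model

We measure lengths in units of the barrier width $\sigma$ and energies in units of its mean height $U_0$. Then

$$ih\,\partial_t\Psi=[H_0+U(x,t)]\Psi,\qquad H_0=-\tfrac12h^2\partial_x^2,\qquad h=\frac{\hbar}{\sigma\sqrt{mU_0}}. \tag{1}$$

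The potential is smooth and has period $T=2\pi/\omega$. It and its derivatives decay faster than any power of $|x|$. With subscripts denoting derivatives, we assume

$$xU_x<0\quad(x\ne0),\qquad U_{xx}(0,t)<0. \tag{2}$$

This includes the barrier of Ref. [3],

$$U=(1+A\sin\omega t)\,e^{-x^2/2}, \tag{3}$$

for every $\omega$ and every $|A|<1$. We hold $U$ fixed and let $h\to0$.

The point $x=p=0$ is an unstable periodic orbit. We call its Floquet exponents $\pm\lambda$, and write $\bar U$ for the time average of $U(0,t)$.

## III. Quantum and Classical Calculations

### 1. Quantum Description

Let $\Omega_\pm$ be the wave operators for $t\to\pm\infty$, referred to $t=0$. The scattering operator is $S=\Omega_+^\dagger\Omega_-$. We describe a free wave by its energy amplitudes

$$f^\alpha(E)=(2E)^{-1/4}\,\tilde\Psi(\alpha\sqrt{2E}),\qquad\alpha=\pm,$$

where $\tilde\Psi$ is the momentum-space wavefunction. The incident packet $f$ has only a $+$ component. In $Sf$, the $+$ and $-$ components are the transmitted and reflected waves.

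Fix $0<E_1<E_2$ and any $L>0$. We call a normalized packet *admissible* if $f$ is supported in $[E_1,E_2]$ and $\|df/dE\|\le h^{-L}$. Its shape is arbitrary, and its length can be any fixed power of $1/h$.

### 2. Classical Description

A trajectory enters along $x\simeq\sqrt{2E_i}\,(t-\tau_i)$. If it escapes, it leaves along $x\simeq\alpha\sqrt{2E_f}\,(t-\tau_f)$. With $r^2=x^2+p^2$,

$$\frac{d(xp)}{dt}=p^2-xU_x,\qquad \frac{dr^2}{dt}=2xp\left(1-\frac{U_x}{x}\right). \tag{4}$$

Thus $xp$ increases strictly away from the origin. If it reaches zero there, then $r$ and $|p|$ increase afterwards, and the particle escapes with $E_f>0$. Otherwise $r$ decreases forever. Its limit must be zero, since $xp$ would otherwise grow without bound.

The trapped trajectories therefore form the stable manifold of the barrier top. In the $(\tau_i,E_i)$ plane they form a smooth $T$-periodic curve $\Gamma$, whose lowest energy we call $E_c$. Reflection and transmission are open conditions, and very slow particles are reflected. Hence every particle with $E_i<E_c$ is reflected.

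## IV. Semiclassical Description

To each escaping trajectory we assign an action and a prefactor,

$$W=\int_{-\infty}^{\infty}(xU_x+tU_t)\,dt,$$

$$C^2=\frac\alpha2\left[\frac{\partial\tau_f}{\partial\tau_i}+\frac{\partial E_f}{\partial E_i}+i\left(\frac{\partial\tau_f}{\partial E_i}-\frac{\partial E_f}{\partial\tau_i}\right)\right]. \tag{5}$$

Let $M$ be the Jacobian matrix of the scattering map in the canonical variables $(Q,P)=(-\alpha\tau,\alpha E)$. Then $2C^2=M_{11}+M_{22}+i(M_{21}-M_{12})$, so

$$|C|^4=\tfrac14\Big(2+\sum M_{jk}^2\Big)\ge1. \tag{6}$$

The sign of $C$ is fixed by continuity, starting from $C=1$ at the identity matrix. One switches on the change of variables from $(Q_i,P_i)$ to $(x-pt,p)$, follows the linearized motion from $t=-\infty$ to $\infty$, and switches on the change to $(Q_f,P_f)$. Both changes of variables have upper triangular Jacobians with positive diagonal, and are switched on through such matrices.

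Let $\chi$ be smooth, compactly supported in $E>0$, and equal to one on $[E_1,E_2]$. With $E'=E+nh\omega$, the amplitude of the $n$th sideband is

$$c_n^\alpha(E)=\frac1{T\sqrt{\pi h}}\int_0^T\! d\tau_i\int_{(\alpha)}\!dE_i\;\chi(E_i)\,C\,e^{i\Xi/h}, \tag{7}$$

$$\Xi=W+\tau_f(E'-E_f)-\tau_i(E-E_i)+\tfrac i2\left[(E'-E_f)^2+(E-E_i)^2\right].$$

The integral runs over the trajectories that leave in direction $\alpha$. The semiclassical outgoing wave is

$$(S_{SC}f)^\alpha(E)=\sum_nc_n^\alpha(E-nh\omega)\,f(E-nh\omega).$$

**Result 1.** *The integral (7) converges absolutely. There is a constant $K$, depending only on $U$, $\chi$ and $L$, such that for small $h$ every admissible packet satisfies*

$$\|Sf-S_{SC}f\|\le Kh\ln^2h. \tag{8}$$

No assumption is made about the number or type of caustics, or about how the line $E_i=E$ meets $\Gamma$.

Suppose that $f$ is supported in an interval shorter than $h\omega$, so that the peaks are resolved. Let $P_n^\alpha$ be the exact probability in a peak, and let $P_{n,SC}^\alpha=\int|f|^2|c_n^\alpha|^2dE$. The triangle inequality, applied to each peak, gives

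$$\sum_{n,\alpha}\left(\sqrt{P_n^\alpha}-\sqrt{P_{n,SC}^\alpha}\right)^2\le K^2h^2\ln^4h. \tag{9}$$

About $1/h$ peaks share the probability, so a typical one has weight of order $h$. *Every peak of at least that order is given with relative error $O(h^{1/2}\ln^2h)$.*

## V. Case Studies

*Pure Transmission and Pure Reflection:* If the support of $\chi$ contains no energy of $\Gamma$, the proof gives Eq. (8) without the logarithms. The real stationary points of Eq. (7) are the trajectories with $E_i=E$ and $E_f=E'$. A nondegenerate one contributes a term of modulus

$$\left(\frac{h\omega}{T\,|\partial E_f/\partial\tau_i|}\right)^{1/2},$$

with phase $W/h$ plus a constant. This is the primitive sum of Ref. [3].

*Mixed Reflection and Transmission:* For the barrier (3), the work done on a trapped trajectory gives

$$E_i=1+A\int\sin\omega t\;d\big(e^{-x(t)^2/2}\big). \tag{10}$$

The measure here is positive and has unit mass, so $\Gamma$ lies between the energies $1\pm|A|$.

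Let $\tau_i$ approach a trapped value through escaping ones, at fixed $E_i$. The exit time tends continuously to infinity, and the outgoing path approaches the unstable manifold. By time reversal, the final energies on that manifold span the same range as $\Gamma$. Every energy inside this range is therefore reached by *infinitely many* trajectories per cycle, whereas Ref. [3] resolved at most six. Eq. (7) includes them all, together with their accumulating caustics.

*Threshold:* Suppose that $\Gamma$ reaches $E_c$ at one point $\tau_c$ per period, with $\kappa=d^2E_i/d\tau_i^2>0$ there. Define

$$\Delta=\left(\frac{\kappa h^2}{2}\right)^{1/3},\qquad z=\frac{E-E_c}{\Delta},\qquad\gamma=\left|\frac{d\ln B}{d\tau_i}\right|_{\tau_c},$$

where $B=\lim_{k\to\infty}e^{\lambda kT}|x(kT)|$ is evaluated along $\Gamma$.

**Result 2.** *Let an admissible packet be supported in an interval shorter than $h\omega$, on which $|z|$ is bounded independently of $h$. Its transmission probability is $\int|f|^2\,\mathcal T\,dE+O(h|\ln h|^3)$, where*

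$$\begin{aligned}\mathcal T(E)={}&\frac{h\omega}{\Delta}\left[\mathrm{Ai}'(-z)^2+z\,\mathrm{Ai}(-z)^2\right]\\&+\frac{h^2\omega\gamma}{\Delta^2}\,\mathrm{Ai}(-z)^2\sum_{\ell=1}^\infty\frac{\sin[\ell T(E-\bar U)/h]}{\sinh(\ell\lambda T/2)}.\end{aligned} \tag{11}$$

For large $z$ the first term tends to the classical fraction $(2/T)\sqrt{2(E-E_c)/\kappa}$. At $E=E_c$ it is approximately $0.067\,\omega(2h/\kappa)^{1/3}$. A static barrier, by contrast, transmits one half at threshold.

The second term is a ripple of period $h\omega$, caused by interference between waves that reach the top $\ell$ cycles apart. Its hyperbolic weights are of the kind found in periodic-orbit formulas for cumulative reaction probabilities [14].

The hypothesis on $\Gamma$ is purely classical, and Eq. (10) verifies it for weak modulation. Since the stable manifold depends smoothly on $A$,

$$E_i=1+A\,\mathrm{Im}[e^{i\omega\tau_i}\mathfrak m(\omega)]+O(A^2),$$

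together with its $\tau_i$ derivatives. Here $\mathfrak m=\int e^{i\omega t}d(e^{-x^2/2})$ is taken on the static trapped trajectory with $\tau_i=0$. This function is analytic and $\mathfrak m(0)=1$. Thus, for each $\omega$ outside a discrete set, the hypothesis holds for all small $A\neq0$.

## VI. Conclusion

Real trajectories determine the Floquet amplitudes of an oscillating barrier in all three scattering regimes, through one formula that needs no root search or switching functions. The barrier-top orbit costs only two logarithms in the error bound. It also produces the threshold law (11), which could be tested with a noninteracting condensate by varying $\sigma$ at fixed scaled frequency.

The estimates are asymptotic. We have not evaluated their constants or tested them numerically at the value $h=0.1$ used in Ref. [3]. They give no relative accuracy for exponentially small peaks, and they exclude full modulation, $|A|=1$.

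## Appendix A: Semiclassical Analysis

A hat denotes Weyl quantization, and a cutoff is a smooth function of compact support. Let $N$ be the integer part of a large constant times $|\ln h|$. We write $\simeq$, and call the error negligible, if its norm can be made smaller than any prescribed power of $h$ by enlarging that constant and keeping enough terms in the expansions. A family of functions is *regular* if it and all its derivatives are bounded uniformly in $h$ and in the propagation time.

### 1. Standard Results

Let $F$ be a finite-time propagator for a smooth Hamiltonian whose derivatives of order two and higher are bounded. We use the following facts.

**(a)** For a cutoff $a$, the operator $F\hat aF^{-1}$ has a symbol supported in the classical image of $\operatorname{supp}a$, up to a negligible error. Its leading term is the transported $a$. Products of operators with disjoint supports are negligible, even if each derivative costs $h^{-1/3}$ [16]. By Duhamel's formula, the Hamiltonian can therefore be changed away from the relevant trajectories.

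**(b)** For a WKB wave, $\hat a(be^{i\Phi/h})\simeq[a(x,\Phi_x)b+O(h)]e^{i\Phi/h}$. The corrections vanish wherever $b$ or $a$ vanishes locally, and are controlled by derivatives of $b$ and $\Phi_x$. Also, $F$ maps a WKB wave to a WKB wave when the final Lagrangian curve is a graph. The leading amplitude is the transported half-density times a constant phase [16,17].

**(c)** A Gaussian of width $\sqrt h$ is mapped by $F$ to the Gaussian given by the classical action and the linearized flow, multiplied by an asymptotic series $1+\sum h^{j/2}\pi_j$. Here $\pi_j$ is a polynomial of parity $j$ in the scaled displacement. All terms depend smoothly on the initial center [18].

**(d)** The Herman–Kluk formula is exact for quadratic Hamiltonians [7].

**(e)** Let $b$ and $\Phi$ be regular on a fixed rectangle containing $\operatorname{supp}b$, with $|\Phi_{x\xi}|$ bounded below. Then the operator with kernel $b\,e^{i\eta\Phi(x,\xi)}$ has norm $O((1+\eta)^{-1/2})$ [19].

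### 2. Approach and Escape

Suppose that all trajectories starting in $\operatorname{supp}a$ at $t=0$ escape. In the variables $(x-pt,p)$, the Hamiltonian is $U(x+pt,t)$, both classically and as a Weyl symbol. The trajectories stay in a compact set, and eventually $p$ stays away from zero.

Multiply this Hamiltonian by a cutoff equal to one near these trajectories. For large $t$, take the cutoff independent of $t$ and zero near $p=0$. The product and all its derivatives decay faster than any power of $t$. The substitution $t=\tan t'$ therefore turns its entire evolution into a finite-time propagator $F$.

By (a), the cutoff has negligible effect up to $t=h^{-1/3}$. For later times, insert cutoffs in $x$ and then in $p\ne0$ after $F\hat a$, at negligible cost. Integration by parts shows that the freely propagated wave is $O((h/t)^\infty)$ in a region $|x|<\mathrm{const}\cdot t$. Outside that region, $U=O(t^{-\infty})$. The rest of the Duhamel integral is thus negligible, and $\Omega_+F\hat a\simeq\hat a$.

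The change to $(Q,P)=(x/|p|,\,p|p|/2)$ is a point transformation in $p$. Away from $p=0$ it is generated in finite time by a Hamiltonian linear in $x$. We include it in $F$, and treat the past in the same way. This gives finite-time propagators with

$$\Omega_+F_{\rm out}\hat a\simeq\hat a,\qquad\Omega_+^\dagger\hat a\simeq F_{\rm out}\hat a,\qquad\Omega_-\hat a\simeq F_{\rm in}\hat a. \tag{A1}$$

In the last relation, $a$ is any cutoff in the incoming half-plane $E_i>0$.

The momentum-space action $-\int x\,dp-\int H\,dt$ vanishes for the point transformations. Over a whole trajectory it equals $\int[(x-pt)U_x-U]\,dt$, which is $W$ after an integration by parts.

### 3. Local Wavefunction

Near the origin the stable manifold is a graph $p=v(x,t)$. By Sternberg's linearization theorem for contractions [20], there is a smooth $T$-periodic coordinate $s(x,t)$ with

$$s(0,t)=0,\qquad s_x>0,\qquad s_t+vs_x=-\lambda s. \tag{A2}$$

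Extend $s$ to all $x$ by multiplying its nonlinear part by a fixed cutoff in $x/\delta$, equal to one for $|x|\le\delta$. Extend $v$ by Eq. (A2), and set

$$\varphi=\int_0^xv\,dx'-\int_0^tU(0,t')\,dt',\qquad\tilde U=-\varphi_t-\tfrac12v^2. \tag{A3}$$

Invariance of the stable manifold gives $\tilde U=U$ for $|x|\le\delta$. For large $|x|$, $\tilde U$ is quadratic. Rescaling $x$ by $\delta$ shows that $\tilde U_{xx}=U_{xx}(0,t)+O(\delta)$ everywhere. We fix $\delta$ so small that $\tilde U_{xx}\le-\mu^2<0$. Let $G$ and $\tilde G$ be the one-period propagators for $U$ and $\tilde U$.

For motion in $\tilde U$ at fixed initial momentum $\xi$, the slope $R=\delta p/\delta x$ obeys $\dot R+R^2=-\tilde U_{xx}$ with $R(0)=0$. Hence $R$ is bounded and $R\ge\mu\tanh\mu t$. There is consequently a unique path $X(t')$ with $\dot X(0)=\xi$ and $X(t)=x$. Its generating function $\Phi(x,\xi,t)$, which equals $x\xi$ at $t=0$, satisfies

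$$\Phi_x=\dot X(t),\qquad\Phi_\xi=X(0),\qquad J\equiv\Phi_{x\xi}=e^{-\int_0^tR\,dt'}\le2e^{-\mu t}. \tag{A4}$$

*All derivatives of $\Phi_x$, $\Phi_\xi$ and $\ln J$ with respect to $(x,\xi)$ are bounded uniformly in $t$.* To prove this, set

$$Z(t')=2e^{-\mu t'/2}+e^{-\mu(t-t')/2},\qquad\mathcal L=-\partial_{t'}^2-\tilde U_{xx}(X,t').$$

Then $\mathcal LZ\ge\frac34\mu^2Z$, $-\dot Z(0)\ge\mu/2$, and $Z(t)\ge1$. By the maximum principle, a function $Y$ is $O(Z)$ whenever $\mathcal LY=O(Z)$ and $\dot Y(0)$, $Y(t)$ are bounded.

Let $\partial$ be any derivative of positive order in $(x,\xi)$. The source in the equation for $\partial X$ consists of products of lower derivatives, with bounded coefficients. Since $Z\le3$, induction gives $\partial X=O(Z)$. A second induction gives $(\partial_{t'}+2R)\,\partial R=O(Z)$. Because $e^{-2\int_{t_1}^{t_2}R}\le4e^{-2\mu(t_2-t_1)}$, it follows that $\partial R=O(Z)$. Finally, $\int_0^tZ\,dt'\le6/\mu$. The claim now follows from Eq. (A4) and $\dot X(t)=\xi-\int\tilde U_x\,dt'$.

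We solve the Schrödinger equation for $\tilde U$ with the WKB series $J^{1/2}e^{i\Phi/h}\sum h^mb_m$. Here $b_0$ is a cutoff evaluated at $(X(0),\xi)$, and

$$b_m=\frac i2\int_0^t\left[J^{-1/2}\partial_x^2\big(J^{1/2}b_{m-1}\big)\right](X(t'),\xi,t')\,dt'.$$

By the bounds just proved, $b_m/(1+t)^m$ is regular. Since $J\,dx=dX(0)$, truncation after $b_m$ leaves a residual of $L^2$ norm $O(h^{m+2}(1+t)^m)$ for each $\xi$. By Duhamel's formula, the resulting error is negligible for $t=O(N)$.

Now apply (b) in each variable. For cutoffs $d$ and $a$, and $k=O(N)$, the kernel of $\hat d\,\tilde G^k\hat a$ from $\xi$ to $x$ is, up to a negligible operator,

$$\frac{J^{1/2}e^{i\Phi/h}}{\sqrt{2\pi h}}\Big[d(x,\Phi_x)\,a(\Phi_\xi,\xi)+h(1+k)\,b\Big]. \tag{A5}$$

Here $b$ is regular and has fixed compact support. The operator is negligible if no trajectory joins the two supports in time $kT$.

Let $J_0=J(0,0,kT)$. Apart from functions of $x$ alone and $\xi$ alone, $\Phi=J_0\int_0^x\!\int_0^\xi J/J_0$. On compact sets, $J/J_0$ is regular and bounded below. Fact (e) with $\eta=J_0/h$ therefore gives the operator bound

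$$\big\|h^{-1/2}J^{1/2}b\,e^{i\Phi/h}\big\|\le\mathrm{const}\cdot\min\big(1,\,h^{-1/2}e^{-\mu kT/2}\big) \tag{A6}$$

for any such $b$.

### 4. Global Wavefunction

Choose a cutoff $\rho$ equal to one near the origin, whose trajectories remain in $|x|<\delta$ for one period. By (a),

$$D\equiv G\hat\rho\,\tilde G^{-1}-\hat\rho\simeq\tilde G\hat\rho\,\tilde G^{-1}-\hat\rho.$$

The support of its symbol misses a disc $r\le r_0$ on which $\rho=1$.

Split $D=D_++D_-+D_0$. Here $D_0$ is supported in $xp<0$, while $D_+$ and $D_-$ are supported close to the closed first and third quadrants. By Eq. (4), we can arrange that trajectories from the support of $D_\alpha$ escape in direction $\alpha$ without entering the disc.

Let $a'$ be supported in the disc. A trajectory can leave the disc only with $xp>0$, so $D_0\tilde G^k\hat a'\simeq0$. The telescoping identity $G^m\hat\rho-\hat\rho\tilde G^m=\sum_{k=1}^mG^{m-k}D\tilde G^k$ then gives

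$$G^m\hat a'\simeq\hat\rho\,\tilde G^m\hat a'+\sum_{k=1}^m\sum_{\alpha=\pm}G^{m-k}D_\alpha\tilde G^k\hat a',\qquad m=O(N). \tag{A7}$$

The same identity holds with $G$ replaced by $\tilde G$. For $m=N$, the first term is negligible by Eq. (A6).

Now let $a$ be an incoming cutoff with small support near a point of $\Gamma$. Its trajectories all lie in the disc at some multiple of $T$, which we take as $t=0$. Put $\hat a'=F_{\rm in}\hat aF_{\rm in}^{-1}$. Using Eq. (A1) and $\Omega_+^\dagger G^{-k}=e^{ikTH_0/h}\Omega_+^\dagger$, we obtain

$$S\hat a\simeq\sum_{k=1}^N\sum_\alpha e^{ikTH_0/h}F_{\rm out}^\alpha\,\big(D_\alpha\tilde G^k\hat a'\big)\,F_{\rm in}. \tag{A8}$$

For a small cutoff away from $\Gamma$, there is instead a single term with $k=0$ and $D_\alpha=1$. The argument below covers that term as well.

### 5. Comparison with Frozen Gaussians

Let $g_{\tau,E}(E')=(\pi h)^{-1/4}\exp[-(E'-E)^2/2h+i\tau(E'-E)/h]$, and define

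$$\mathcal K[a]=\frac1{2\pi h}\int d\tau_i\,dE_i\;a\,Ce^{iW/h}\,|g^\alpha_{\tau_f,E_f}\rangle\langle g_{\tau_i,E_i}|. \tag{A9}$$

Let $d_{k\alpha}$ be the leading symbol of $D_\alpha$, evaluated on the trajectory at time $kT$. The classical telescoping sum gives $\sum_{k,\alpha}d_{k\alpha}=1$ on every escaping trajectory from the disc. Hence $\mathcal K[a]=\sum\mathcal K[a\,d_{k\alpha}]$. This decomposition also shows that $E_f$ stays in a compact subset of $E>0$, so the Gaussian tails at negative energy are negligible.

In the $k$th term, label the trajectories by $q=(x,\xi)$, the position at time $kT$ and the momentum at time zero. These labels range over a fixed compact set, and $d\tau_i\,dE_i=J\,dq$. The Jacobian matrix factors as

$$M=\frac1J\,M_{\rm out}\begin{pmatrix}1&-\Phi_{\xi\xi}\\ \Phi_{xx}&J^2-\Phi_{xx}\Phi_{\xi\xi}\end{pmatrix}M_{\rm in},$$

where $M_{\rm out}$, $M_{\rm in}$ and their inverses are regular. Thus $JC^2$ is regular, and by Eq. (6) it is bounded away from zero. Therefore

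$$C\,d\tau_i\,dE_i=J^{1/2}\times(\text{regular function})\,dq. \tag{A10}$$

The integral of $|a\,d_{k\alpha}C|$ is thus $O(e^{-\mu kT/2})$. This proves absolute convergence and shows that the terms with $k>N$ are negligible.

For $k\le N$, we compare $D_\alpha\tilde G^k\hat a'$ with

$$\mathcal Y=(F_{\rm out}^\alpha)^{-1}e^{-ikTH_0/h}\,\mathcal K[a\,d_{k\alpha}]\,F_{\rm in}^{-1}.$$

The free propagator shifts $\tau_f$ by $-kT$. It also replaces $W$ by $W-kTE_f$, which is the sum of the actions of the three stages in Eq. (A8). Applying (c) to both Gaussians removes the first and last stages. Up to a negligible operator, the kernel of $\mathcal Y$ at $q'$ is then

$$h^{-3/2}\!\int dq\,J(q)^{1/2}\,\beta\Big(q,\frac{y}{\sqrt h},\sqrt h\Big)\exp\frac ih\Big[\Phi(q)+y\cdot\nabla\Phi(q)+\tfrac12y\cdot\Lambda(q)y\Big],$$

with $y=q'-q$. The matrix $\Lambda$ is regular and has uniformly positive imaginary part. The function $\beta$ is a jointly even polynomial in its last two arguments, with regular coefficients.

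Set $y=\sqrt h\,\eta$ and factor out $h^{-1/2}J(q')^{1/2}e^{i\Phi(q')/h}$. By Taylor's formula, the remaining integrand is smooth in $(q',\sqrt h)$. Each of its derivatives is bounded by a Gaussian in $\eta$, uniformly in $k$. The integrand is also unchanged under $(\eta,\sqrt h)\to(-\eta,-\sqrt h)$. The integral therefore equals its value at $h=0$ plus $h$ times a regular function. Outside a fixed compact set it is exponentially small.

The value at $h=0$ involves only the weight $a\,d_{k\alpha}$ and the linearizations of the three stages at $q'$. It is therefore the value obtained for quadratic Hamiltonians, and by (d) it reproduces the leading term of Eq. (A5). The branch of $C$ is the same in both descriptions. Indeed, the two paths of matrices differ by a loop of upper triangular matrices with positive diagonal, and such a loop is contractible.

The two kernels thus differ by $h(1+k)$ times a kernel of the type in Eq. (A6). Hence

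$$\|\mathcal Y-D_\alpha\tilde G^k\hat a'\|=O\big(h(1+k)\big). \tag{A11}$$

## Appendix B: Sum over Cycles

Write $\chi(E)=\sum_{j,\ell}a_j(\tau-\ell T,E)$, with finitely many small cutoffs $a_j$ of the two kinds treated above. Their Weyl quantizations sum to multiplication by $\chi$.

A shift of $\tau_i$ by $T$ adds $T$ to $\tau_f$ and $T(E_f-E_i)$ to $W$, and leaves $C$ unchanged. It therefore multiplies the energy kernel of Eq. (A9) by $e^{iT(E'-E)/h}$, as in the inter-cycle interference of Ref. [3]. The Poisson formula

$$\sum_\ell e^{i\ell T(E'-E)/h}=\frac{2\pi h}T\sum_n\delta(E'-E-nh\omega) \tag{B1}$$

then shows that the operators $\mathcal K$ sum to $S_{SC}$.

By absolute convergence, $c_n^\alpha=O(h^{-1/2})$, with Gaussian decay when $E$ or $E'$ leaves a compact set. Hence $\|S_{SC}\|=O(h^{-3/2})$.

In the $\tau$ representation, an admissible packet satisfies $\|\tau f\|\le h^{1-L}$. Its part with $|\tau|>h^{-L-2}$ has norm at most $h^3$, and contributes $O(h^{3/2})$ to Eq. (8). For the remaining part, rapid decay of the kernels in $\tau$ makes all but $O(h^{-L-2})$ cycles negligible. Negligible errors remain negligible when summed over that many cycles.

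For fixed $j$, $k$ and $\alpha$, the difference estimated in Eq. (A11) connects an interval of $\tau_i$ with an interval of $\tau_f$, up to a negligible operator. Both intervals have length bounded independently of $k$. Their translates by multiples of $T$ overlap a bounded number of times, so the sum over cycles still has norm $O(h(1+k))$.

Summing over $k\le N$ gives $O(hN^2)$, which proves Result 1. If $\chi$ avoids the energies of $\Gamma$, only $k=0$ occurs and the error is $O(h)$.

## Appendix C: Boundary of Classical Transmission

### 1. Reduction to Overlaps

Take a real cutoff $a=a_1(\tau)a_2(E)$, equal to one near $(\tau_c,E_c)$ and with small support. Choose $a_2$ so narrow that the support of $a_2[1-\sum_\ell a_1(\tau-\ell T)]$ contains only reflected trajectories. By Eq. (A1), only the translates of $a$ contribute to transmission. By Eq. (A8), outgoing waves from cycles more than $2N$ apart have negligible overlap.

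We sum over the remaining pairs of cycles with Eq. (B1). Only $n=0$ survives, because the packet is narrower than $h\omega$. Up to $O(h)$, the transmission probability is the $|f|^2$ average of

$$\frac1T\Big[I_0+2\,\mathrm{Re}\sum_{\ell=1}^{2N}e^{i\ell TE/h}I_\ell\Big],\qquad I_\ell=\langle\Pi_0\psi,G^\ell\psi\rangle. \tag{C1}$$

Here $\psi=\Omega_-\hat a\,e^{-iE\tau/h}$. The operator $\Pi_0=\Omega_+\theta(p)\Omega_+^\dagger$, with $\theta$ the step function, projects onto the states that will be transmitted.

### 2. An Almost Conserved Projection

Write a solution for the potential $\tilde U$ as $e^{i\varphi/h}s_x^{1/2}w(s,t)$. By Eqs. (A2) and (A3), this unitary substitution gives exactly

$$w_t=\lambda\left(s\partial_s+\tfrac12\right)w+\tfrac{ih}2\,\mathcal Mw,\qquad\mathcal M=\partial_s\,s_x^2\,\partial_s+s_x^{-1/2}\big(s_x^{1/2}\big)_{xx}. \tag{C2}$$

The momentum conjugate to $s$ is $u=(p-v)/s_x$. Let $\Pi$ project onto $u>0$. Its kernel is $i/[2\pi(s-s'+i0)]$, and it commutes with the dilation term in Eq. (C2).

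The commutator $[\Pi,\mathcal M]$ is bounded. To see this, write $s_x^2$ as a function of $t$ plus a smooth function $\varrho$ of compact support in $s$. At wavenumbers $k$ and $k'$, the second-order part of the commutator has a kernel proportional to

$$kk'\,[\theta(k)-\theta(k')]\,\tilde\varrho(k-k').$$

Wherever this is nonzero, $|kk'|\le(k-k')^2$, so Young's inequality applies. The other part of $\mathcal M$ is a bounded function. Consequently,

$$\|[\Pi,\tilde G^m]\|=O(h|m|). \tag{C3}$$

We now use the construction of Appendix A 4 twice. Take the second cutoff $\rho$ so small that its operators $D_\pm$ are supported inside the disc belonging to the first. From here on, $D_\pm$ refer to the second cutoff. Choose the time origin and $a$ so that $\psi$ is localized in the second disc.

Multiply Eq. (A7) for the first cutoff by $D_+^\dagger$. The escaping terms never return to the first disc, so they are negligible by (a) and Appendix A 2. Hence

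$$D_+^\dagger G^m\psi\simeq D_+^\dagger\tilde G^m\psi,\qquad m\le3N. \tag{C4}$$

The operators $D_+$ and $D_-$ can be taken to be supported in $u>0$ and $u<0$, respectively. Both $\Pi$ and $\Pi_0$ therefore preserve $D_+$ and annihilate $D_-$, up to negligible errors. Also, $\Pi_0$ commutes with $G$. Eq. (A7) for the second cutoff, together with Eq. (C3), gives

$$\Pi_0\psi\simeq\sum_{k=1}^NG^{-k}D_+\tilde G^k\psi,\qquad\Pi\psi=\sum_{k=1}^N\tilde G^{-k}D_+\tilde G^k\psi+O(hN^2).$$

Combining these with Eq. (C4), we find

$$I_\ell=\langle\Pi\psi,\tilde G^\ell\psi\rangle+O(hN^2). \tag{C5}$$

### 3. Evaluation of the Overlaps

At $t=0$, the image of the line $E_i=E_c$ touches $u=0$ at a point $s_c<0$. Let $\nu=|ds/d\tau_i|$ there. On $\Gamma$, Eq. (A2) makes $|s|$ proportional to $B$, so $\gamma=\nu/|s_c|$.

By (b), $\psi$ corresponds to $w=w_0e^{i\Theta/h}$, up to $O(h)$ in norm. The amplitude $w_0$ has constant phase and modulus $a_1|d\tau_i/ds|^{1/2}$. The momentum $u$ vanishes on $\Gamma$, which is locally a graph $E_\Gamma(\tau_i)$, and is negative on the reflected side. Conservation of area then gives

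$$\Theta_s=u=\frac{E-E_\Gamma(\tau_i)}\nu\,\Big[1+O\big(|\tau_i-\tau_c|+|E-E_c|\big)\Big].$$

The transform $\tilde w(u)=(2\pi h)^{-1/2}\int we^{-ius/h}ds$ thus has two coalescing stationary points. The Chester–Friedman–Ursell expansion [21] expresses the integral as $h^{1/3}\mathrm{Ai}$ and $h^{2/3}\mathrm{Ai}'$ terms. Their coefficients are smooth in $(E,u)$, with $O(h)$ corrections. Their argument is $h^{-2/3}$ times a smooth function of $(E,u)$.

Since $w_0$ has constant phase, the two leading terms are $\pi/2$ out of phase and do not interfere. Expanding about $(E_c,0)$, we obtain for $u\ge0$

$$|\tilde w(u)|^2=\frac{2\pi h\nu}{\Delta^2}\,\mathrm{Ai}\Big(\frac{\nu u}\Delta-z\Big)^2+O\Big(h^{1/3}(1+u/\Delta)^{-2}\Big). \tag{C6}$$

Integration over $u>0$ gives

$$I_0=\frac{2\pi h}\Delta\left[\mathrm{Ai}'(-z)^2+z\,\mathrm{Ai}(-z)^2\right]+O(hN^2). \tag{C7}$$

For $\ell\ge1$, take a cutoff $\chi_1(s)$ equal to one near $\operatorname{supp}w$. With $a$ and $\chi_1$ narrow enough, $\chi_1$ vanishes on every set $e^{-\ell\lambda T}\operatorname{supp}w$. The wave $\chi_1\Pi w$ is localized in phase space near $(s_c,0)$. Trajectories do not return there after a period or more, because $xp$ increases. By Eq. (A5), this wave contributes negligibly to Eq. (C5).

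The kernel of $\Pi$ shows that $(1-\chi_1)\Pi w$ and its first two derivatives are bounded in $L^2$. Backward dilation does not increase these norms. We may therefore drop $\mathcal M$ when propagating this wave backward with Eq. (C2), at a cost $O(h\ell)$. Since $\varphi$ decreases by $\bar UT$ in each period,

$$I_\ell=\frac{i\,e^{-i\ell T\bar U/h}}{2\pi}\iint\frac{w^*(s)\,w(s')\,ds\,ds'}{e^{\ell\lambda T/2}s-e^{-\ell\lambda T/2}s'}+O(hN^2).$$

This kernel is regular on the support of the integrand. By the same Airy expansion, the integral of $w$ against a regular function is $O(h^{1/3})$, and it is $O(h^{2/3})$ if the function vanishes at $s_c$. Setting $s=s'=s_c$ in the denominator thus costs $O(h)$. Using $|\int w\,ds|^2=2\pi h|\tilde w(0)|^2$ and Eq. (C6), we find

$$I_\ell=-i\,e^{-i\ell T\bar U/h}\,\frac{\pi\gamma h^2}{\Delta^2}\,\frac{\mathrm{Ai}(-z)^2}{\sinh(\ell\lambda T/2)}+O(hN^2). \tag{C8}$$

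Insert Eqs. (C7) and (C8) into Eq. (C1). The errors add to $O(hN^3)$, and the terms of Eq. (11) with $\ell>2N$ are negligible. This proves Result 2.
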